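\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Par}{\mathbb{R}_{>0}^{(W,S)}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Tr}{Tr}
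\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Haus}{Haus}

\begin{document}

\title[Quantum metrics on Iwahori--Hecke algebras]{Quantum metrics on right-angled and hyperbolic Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the word length Dirac operator turns the Hecke C$^{\ast}$-algebra of every finite rank right-angled Coxeter system into a compact quantum metric space, for every multi-parameter $q$. These spaces depend on $q$ in a locally H\"older continuous way with respect to the quantum Gromov--Hausdorff propinquity. Klisse and Perovi\'c had obtained the metric property, and continuity at $q=1$, for graphs without induced squares. For arbitrary finite rank Coxeter systems we confirm their expectation that the Haagerup-type condition of Ozawa and Rieffel holds exactly when the group is word-hyperbolic, and we extend their convergence theorem, with a rate, to all such systems.
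\end{abstract}

\maketitle

\section{Introduction}

The Iwahori--Hecke algebra $\C_q[W]$ of a Coxeter system $(W,S)$ is obtained from the group algebra of $W$ by deforming the relations $s^2=e$, $s\in S$. For positive multi-parameters $q$ it acts on $\ell^2(W)$ and generates the Hecke C$^{\ast}$-algebra $C^{\ast}_{r,q}(W)$. Such completions are used in the harmonic analysis of $p$-adic groups \cite{Opdam04} and in the $\ell^2$-cohomology of buildings \cite{Dymara06,Davis08}. In the right-angled case they are graph products, which has made them accessible to operator algebraic methods \cite{Caspers20,CKL21}.

Following Connes \cite{Connes89}, multiplication by the word length defines a Dirac operator $D$ on $\ell^2(W)$ and a seminorm $L(x):=\|[D,x]\|$. One obtains a \emph{compact quantum metric space} in the sense of Rieffel \cite{Rieffel98,Rieffel04} if the dual metric induces the weak$^{\ast}$-topology on the state space. For group C$^{\ast}$-algebras this holds for word-hyperbolic groups \cite{OR05} (see also \cite{Austad26}) and for groups of polynomial growth \cite{CR17}. It passes to direct products with finite, Abelian and infinite dihedral groups \cite{AK26}, and it fails for certain wreath products \cite{Klisse26}.

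The corresponding problem for Iwahori--Hecke algebras was introduced by Klisse and Perovi\'c \cite{KP25}. For right-angled systems they showed that the word length filtration satisfies the \emph{Haagerup-type condition} of Ozawa and Rieffel \cite{OR05} if and only if the commutation graph has no induced square, that is, if and only if $W$ is word-hyperbolic. For systems which are both right-angled and word-hyperbolic they deduced that $C^{\ast}_{r,q}(W)$ is a compact quantum metric space. They also proved that these spaces converge to $C^{\ast}_r(W)$ in Latr\'emoli\`ere's propinquity $\Lambda$ \cite{Latremoliere16} as $q\to1$. Their final section asks when the Haagerup-type condition holds in general, when the metric property holds, and whether continuity persists at parameters other than $1$.

We answer the first and the third question, and we answer the second for two classes of Coxeter systems. The answer to the first is the one predicted in \cite{KP25}.

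\begin{introtheorem}[{Theorem \ref{Haagerup}}]\label{A}
Let $(W,S)$ be any finite rank Coxeter system and let $q$ be a multi-parameter. Then the word length filtration of $\C_q[W]$ satisfies the Haagerup-type condition if and only if $W$ is word-hyperbolic.
\end{introtheorem}

In the presence of an induced square the criterion of \cite{OR05} is therefore unavailable. We replace it by an inequality of Gagliardo--Nirenberg type, which shows that either one of the two hypotheses in \cite{KP25} suffices. Below, $\tau_q$ is the canonical trace and $L_S^{(q)}$ is the closure of $L$, see Subsection \ref{SubCQMS}.

\begin{introtheorem}[{Theorem \ref{Metric}}]\label{B}
Let $(W,S)$ be a finite rank Coxeter system which is right-angled or word-hyperbolic. Then there exists $0<\theta\leq1$ such that
\[
\|x\|\leq C\,\|x\|_2^{\theta}\,L(x)^{1-\theta}\qquad\text{for all }x\in\C_q[W]\text{ with }\tau_q(x)=0,
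\]
where $C$ is uniform for $q$ in compact sets. In particular, $(C^{\ast}_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space for every $q$.
\end{introtheorem}

Our main result on the dependence on $q$ covers all graphs and all parameters, and comes with a rate.

\begin{introtheorem}[{Theorem \ref{Continuity}}]\label{Cthm}
Let $(W,S)$ be a finite rank, right-angled Coxeter system. Then there exists $\gamma>0$ such that
\[
\Lambda\big((C^{\ast}_{r,q}(W),L_S^{(q)}),(C^{\ast}_{r,q'}(W),L_S^{(q')})\big)\leq C\,\|q-q'\|^{\gamma},
\]
where $C$ is uniform for $q,q'$ in compact sets. For an arbitrary word-hyperbolic Coxeter system such an estimate holds with $q'=1$, and the family is continuous at every point of a dense $G_\delta$-set of parameters.
\end{introtheorem}

The main work lies in the right-angled case of Theorem \ref{B}. We remove one generator $s$ at a time, and attach to an element $y$ a Hankel-type matrix $X$ over the Iwahori--Hecke algebra of $S\setminus\{s\}$. It compares the representations on the vertices and on the edges of a tree, an idea of Julg and Valette \cite{JV84}. A positivity property of the word length gives a weak $L^3$-bound for $X$, and a trace identity bounds the sixth moment of $y$ in terms of $X$. Together with the induction hypothesis, these are the input for De Giorgi's iteration \cite{DeGiorgi57}. Systems that are neither right-angled nor word-hyperbolic are not covered by Theorems \ref{B} and \ref{Cthm}.

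\vspace{3mm}

\noindent\emph{Structure}. Section \ref{SecPre} fixes notation. Theorem \ref{A} is proved in Section \ref{SecHaag}, Theorem \ref{B} in Section \ref{SecMetric}, and Theorem \ref{Cthm} in Section \ref{SecCont}. Section \ref{SecFinal} lists what remains open.

\section{Preliminaries}\label{SecPre}

\subsection{General Notation}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $\Par$ is the set of $q\in\R_{>0}^S$ that are constant on conjugate generators. We fix a compact set $\cK\subseteq\Par$ containing $1$, and all parameters $q,q'$ in Sections \ref{SecMetric} and \ref{SecCont} lie in $\cK$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $(W,S)$ and $\cK$.

\subsection{Coxeter Groups}

Our reference is \cite{Davis08}. Let $|\cdot|$ be the word length and $d(\bv,\bw):=|\bv^{-1}\bw|$. A product $\bw_1\cdots\bw_n$ is \emph{reduced} if its length is $\sum_i|\bw_i|$. A generator $s$ is a \emph{descent} of $\bw$ if $|\bw s|<|\bw|$. For $J\subseteq S$ let $W_J:=\langle J\rangle$, and let $W^J$ be the set of elements without descents in $J$. Every element is uniquely of the form $\bu\bh$ with $\bu\in W^J$ and $\bh\in W_J$, and all such products are reduced.

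The \emph{wall} of a reflection $\br$ consists of the edges of the Cayley graph of the form $\{\bg,\br\bg\}$. It cuts $W$ into two sides, which are exchanged by $\br$. Two elements $\bv,\bw$ lie on the same side if and only if $d(\bv,\bw)<d(\bv,\br\bw)$, and a geodesic crosses each wall at most once.

The group $W$ is \emph{word-hyperbolic} if there is $\delta\in\N$ such that, for all $\ba,\bb,\by,\bz\in W$,
\begin{equation}\label{FourPoint}
d(\by,\bz)+d(\ba,\bb)\leq\max\{d(\by,\ba)+d(\bz,\bb),\,d(\by,\bb)+d(\bz,\ba)\}+\delta.
\end{equation}

\begin{theorem}[{\cite{Moussong88}, see also \cite{Moeller22}}]\label{Moussong}
If $W$ is not word-hyperbolic, then either some $W_J$ is irreducible affine with $\#J\geq3$, or there are disjoint $J_1,J_2\subseteq S$ such that $W_{J_1}$ and $W_{J_2}$ are infinite and commute.
\end{theorem}

The system is \emph{right-angled} if the order $m_{s,t}$ of $st$ is $2$ or $\infty$ for all $s\neq t$. In that case $\Par=\R_{>0}^S$, and we put $\Link(s):=\{t\in S\mid m_{s,t}=2\}$. Tits' solution of the word problem then reads as follows.
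\begin{enumerate}
\item[(R1)] A word is not reduced if and only if it contains two occurrences of some letter $t$ such that all letters between them lie in $\Link(t)$.
\item[(R2)] Two reduced words for the same element differ by a sequence of interchanges of adjacent commuting letters.
\end{enumerate}
In particular, the number $|\bw|_s$ of letters $s$ in a reduced word for $\bw$ is well defined.

\subsection{Iwahori--Hecke Algebras}

We use the normalization of \cite{KP25}. Put $p_s:=q_s^{1/2}-q_s^{-1/2}$. The $\ast$-algebra $\C_q[W]$ has a basis $(T_\bw)_{\bw\in W}=(T_{\bw}^{(q)})_{\bw\in W}$ with $T_\bw^{\ast}=T_{\bw^{-1}}$, $T_s^2=1+p_sT_s$, and $T_\bv T_\bw=T_{\bv\bw}$ for reduced products. It is presented by the quadratic relations and the braid relations. Writing $x=\sum_\bw x(\bw)T_\bw$, the functional $\tau_q(x):=x(e)$ is a tracial state for which the basis is orthonormal. Hence $\C_q[W]$ acts on $\ell^2(W)$ with $T_\bw\delta_e=\delta_\bw$. Its norm closure is $C^{\ast}_{r,q}(W)$, and $\tau_q$ extends to a faithful trace on its weak closure. We set
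\[
\|x\|_2:=\|x\delta_e\|,\qquad\chi_n(x):=\sum_{|\bw|=n}x(\bw)T_\bw,\qquad x^{(q')}:=\sum_\bw x(\bw)T_\bw^{(q')}.
\]
Restricting the coefficients to $W_J$ defines the trace-preserving conditional expectation $E_J$ onto $\C_q[W_J]$.

Let $P_n$ be the projection onto the span of $\{\delta_\bw\mid|\bw|=n\}$ and $D:=\sum_nnP_n$. We write $L(y):=\|[D,y]\|$ for any bounded operator $y$ with bounded commutator. Evaluating at $\delta_e$ gives
\begin{equation}\label{Sobolev}
\sum_nn^2\|\chi_n(x)\|_2^2\leq L(x)^2\qquad\text{for }x\in\C_q[W].
\end{equation}
The \emph{Haagerup-type condition} holds at $q$ if there is a constant $C$ with $\|P_ixP_j\|\leq C\|x\|_2$ for all $i,j,n\in\N$ and $x\in\chi_n(\C_q[W])$.

\subsection{Compact Quantum Metric Spaces}\label{SubCQMS}

Put
\[
\cB^{(q)}:=\{x\in\C_q[W]\mid x=x^{\ast},\ \tau_q(x)=0,\ L(x)\leq1\},
\]
and let $L_S^{(q)}$ be the Minkowski functional of the norm closure of $\cB^{(q)}+\R1$. It is lower semi-continuous, has kernel $\R1$, and agrees with $L$ on the self-adjoint part of $\C_q[W]$. It inherits the Leibniz inequality from $L$ by approximation. In \cite{KP25} the seminorm is instead set to $\infty$ outside $\C_q[W]$. Both conventions give the same metric
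\[
(\varphi,\psi)\longmapsto\sup\{|\varphi(x)-\psi(x)|\mid x\in\cB^{(q)}\}
\]
on the state space; we take the closure because the propinquity requires lower semi-continuity. By \cite[Proposition 1.3]{OR05}, the pair $(C^{\ast}_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space if and only if $\cB^{(q)}$ is totally bounded in norm.

We need only one property of the propinquity: it is at most the length of any bridge \cite{Latremoliere16}. As in \cite{KP25}, we use the bridge given by the two inclusions into $\cB(\ell^2(W))$, with pivot $1$. Its height is zero, since states extend, and its reach is the Hausdorff distance of the Lipschitz unit balls. Therefore
\begin{equation}\label{Bridge}
\Lambda\big((C^{\ast}_{r,q}(W),L_S^{(q)}),(C^{\ast}_{r,q'}(W),L_S^{(q')})\big)\leq\Haus(\cB^{(q)},\cB^{(q')})
\end{equation}
whenever both pairs are compact quantum metric spaces.

\section{The Haagerup-type Condition for Arbitrary Coxeter Systems}\label{SecHaag}

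In this section we prove the following precise form of Theorem \ref{A}.

\begin{theorem}\label{Haagerup}
Let $(W,S)$ be a finite rank Coxeter system.
\begin{enumerate}
\item If $W$ is word-hyperbolic, there are constants $K,N$ such that
\[
\|P_ixP_j\|\leq K(1+\|p\|_\infty)^N\|x\|_2
\]
for all $q\in\Par$, $i,j,n\in\N$ and $x\in\chi_n(\C_q[W])$.
\item If $W$ is not word-hyperbolic, the Haagerup-type condition fails for every $q\in\Par$.
\end{enumerate}
\end{theorem}

In place of the graph product decomposition used in \cite{KP25}, we work with the standard expansion of a product of two basis elements. Chen and Hu \cite{CH25} analyze the same expansion in terms of walls in order to bound Lusztig's $\mathbf{a}$-function.

For every $\bv\in W$ fix a reduced word $\bv=s_1\cdots s_j$, and put $\bv_k:=s_1\cdots s_k$ and $\br_k:=\bv_k\bv_{k-1}^{-1}$. The reflections $\br_k$ are distinct. Given $\bw\in W$ and $F\subseteq\{1,\dots,j\}$, define
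\[
\by_0:=\bw^{-1},\qquad\by_k:=\begin{cases}\br_k\by_{k-1},&k\in F,\\ \by_{k-1},&k\notin F,\end{cases}\qquad\bu_F:=\by_j^{-1}\bv.
\]
Call $F$ \emph{admissible} if $d(\by_{k-1},\bv_k)<d(\by_{k-1},\bv_{k-1})$ for all $k\in F$. Multiplying $T_\bw$ on the right by $T_{s_1},\dots,T_{s_j}$ in turn, we get
\begin{equation}\label{Expansion}
T_\bw\delta_\bv=\sum_{F\text{ admissible}}p_F\,\delta_{\bu_F},\qquad p_F:=\prod_{k\in F}p_{s_k}.
\end{equation}
In a hyperbolic group, all walls belonging to an admissible set pass close to one point.

\begin{lemma}\label{Folds}
Assume \eqref{FourPoint} and let $F$ be admissible. Then there is $0\leq c\leq j$ such that $\bz:=\bv_c$ satisfies $d(\bz,\br_k\bz)\leq2\delta+1$ for all $k\in F$, and
\begin{equation}\label{Centre}
|\bw\bz|+c\leq|\bw|+\delta,\qquad d(\by_j,\bz)+j-c\leq|\bu_F|+\delta.
\end{equation}
\end{lemma}

\begin{proof}
Write $(\by|\bb)_\ba:=\frac12(d(\by,\ba)+d(\bb,\ba)-d(\by,\bb))$. This is an integer, and it does not increase when $\by$ or $\bb$ moves along a geodesic towards $\ba$. If $\bz$ lies on a geodesic from $\ba$ to $\bb$, then
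\begin{equation}\label{Thin}
(\by|\bb)_\ba\leq d(\ba,\bz)\quad\Longrightarrow\quad d(\by,\bz)+d(\bz,\bb)\leq d(\by,\bb)+\delta,
\end{equation}
because the hypothesis says that the maximum in \eqref{FourPoint} is attained by its second entry.

For $k\in F$, the wall of $\br_k$ has $\by_{k-1}$ and $\bv$ on one side, and $\by_k$ and $e$ on the other. Hence $|\by_k|<|\by_{k-1}|$ and $d(\by_k,\bv)>d(\by_{k-1},\bv)$. So the sequence $\rho_k:=(\by_k|\bv)_e\in\{0,\dots,j\}$ is non-increasing. Let $c$ be the least index with $\rho_c\leq c$. Then $\rho_k\leq c$ for $k\geq c$, while $\rho_k\geq c$ for $k<c$ and for $k=0$. Note that $(\by_k|e)_\bv=j-\rho_k$. Applying \eqref{Thin} to $(\ba,\bb,\by)=(\bv,e,\by_0)$ and to $(e,\bv,\by_j)$ gives \eqref{Centre}.

Now let $k\in F$. If $k>c$, put $\ba:=e$ and choose $\bg$ on a geodesic from $e$ to $\by_{k-1}$ with $d(\bg,\br_k\bg)=1$. If $k<c$, put $\ba:=\bv$ and choose such a point $\bg$ on a geodesic from $\bv$ to $\by_k$. In both cases $\bz$ lies on a geodesic from $\ba$ to $\bv_k$, and monotonicity gives $(\bg|\bv_k)_\ba\leq d(\ba,\bz)$. By \eqref{Thin},
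\[
d(\bg,\bz)+d(\bz,\bv_k)\leq d(\bg,\bv_k)+\delta.
\]
For $k=c$ this holds with $\bg:=\bv_k$. As $\br_k$ moves both $\bg$ and $\bv_k$ by distance one, \eqref{FourPoint} yields
\[
d(\bz,\br_k\bz)+d(\bg,\bv_k)\leq d(\bg,\bz)+d(\bz,\bv_k)+1+\delta.
\]
The last two inequalities show that $d(\bz,\br_k\bz)\leq2\delta+1$.
\end{proof}

The lemma allows us to run the counting argument of \cite[Section 4]{OR05}. For later use we keep track of absolute values. Let $\|y\|_{i,j}$ be the operator norm of the matrix $(|\langle y\delta_\bv,\delta_\bu\rangle|)_{|\bu|=i,|\bv|=j}$, so that $\|P_iyP_j\|\leq\|y\|_{i,j}$.

\begin{proposition}\label{Absolute}
If $W$ is word-hyperbolic, there are constants $K,N$ such that
\[
\|x\|_{i,j}\leq K(1+\|p\|_\infty)^N\|x\|_2,\qquad\|x-x^{(1)}\|_{i,j}\leq K\big((1+\|p\|_\infty)^N-1\big)\|x\|_2
\]
for all $q\in\Par$, $i,j,n\in\N$ and $x\in\chi_n(\C_q[W])$.
\end{proposition}

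\begin{proof}
Let $N$ be the size of a ball of radius $2\delta+1$, and put $R:=N(2\delta+1)$. Consider a term of \eqref{Expansion} with $|\bw|=n$, $|\bv|=j$ and $|\bu_F|=i$, and take $c,\bz$ from Lemma \ref{Folds}. Then $F$ is contained in $\{k\mid|\bz^{-1}\br_k\bz|\leq2\delta+1\}$, a set of at most $N$ elements which depends only on $\bv$ and $c$. Put $\ba:=\bw\bz$, $\bz':=\bz^{-1}\bv$ and $\bb:=\prod_{k\in F}\bz^{-1}\br_k\bz$, the product being taken in increasing order. Then $|\bb|\leq R$,
\[
\bw=\ba\bz^{-1},\qquad\bv=\bz\bz',\qquad\bu_F=\ba\bb\bz',
\]
and
\begin{equation}\label{Ranges}
|\ba|\leq n-c+\delta,\qquad|\bz|=c,\qquad|\bz'|=j-c.
\end{equation}
Since $d(\by_j,\bz)=|\ba\bb|\geq n-c-R$, it follows from \eqref{Centre} and \eqref{Ranges} that $|n+j-i-2c|\leq R+\delta$.

Let $\xi,\eta\geq0$ be supported on the spheres of radius $j$ and $i$, respectively. By the above,
\begin{multline*}
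\sum_{\bu,\bv}|\langle x\delta_\bv,\delta_\bu\rangle|\,\xi(\bv)\eta(\bu)\\
\leq(1+\|p\|_\infty)^N\sum_{c}\sum_{|\bb|\leq R}\ \sum_{\ba,\bz,\bz'}|x(\ba\bz^{-1})|\,\xi(\bz\bz')\,\eta(\ba\bb\bz'),
\end{multline*}
where $|n+j-i-2c|\leq R+\delta$ and $\ba,\bz,\bz'$ satisfy \eqref{Ranges}. For $x-x^{(1)}$ the set $F=\emptyset$ is omitted, so the first factor decreases by one.

The innermost sum is the trace of a product of three matrices, hence at most the product of their Hilbert--Schmidt norms. By \eqref{FourPoint}, for $\bg\in W$ and $\alpha,\beta\geq0$ the set $\{\bh\mid|\bh|\leq\alpha,\ d(\bh,\bg)\leq\beta\}$ has diameter at most $\alpha+\beta-|\bg|+\delta$. Thus each coefficient of $x$, $\xi$ or $\eta$ occurs at most $M$ times in its matrix, where $M$ is the size of a ball of radius $2R+3\delta$. The innermost sum is therefore at most $M^{3/2}\|x\|_2\|\xi\|\|\eta\|$. Finally, the number of pairs $(c,\bb)$ is bounded in terms of $(W,S)$.
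\end{proof}

\begin{proof}[Proof of Theorem \ref{Haagerup}]
\emph{About (1)}: This is contained in Proposition \ref{Absolute}.

\emph{About (2)}: There are $\ba,\bb\in W$ which generate a copy of $\mathbb{Z}^2$ and satisfy $|\ba^i\bb^j|=i|\ba|+j|\bb|$ for all $i,j\in\N$. Indeed, in the first case of Theorem \ref{Moussong} take two independent dominant translations, and recall that the translation by $\lambda$ has length $\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|$ \cite{IM65}. In the second case take Coxeter elements of infinite irreducible components of $W_{J_1}$ and $W_{J_2}$; all powers of such elements are reduced \cite{Speyer09}. Passing to powers, we may assume that $|\ba|=|\bb|=k$.

We now argue as in \cite{KP25}. Put $x:=\sum_{i=1}^nT_{\ba^i\bb^{n-i}}\in\chi_{kn}(\C_q[W])$ and $\xi:=x\delta_e$. All products occurring in $x\xi$ are reduced. So $x\xi$ is supported on at most $2n$ elements of length $2kn$, and its coefficients add up to $n^2$. Hence
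\[
\|P_{2kn}xP_{kn}\xi\|\geq n^2/\sqrt{2n}=\sqrt{n/2}\,\|x\|_2\|\xi\|
\]
for every $n\geq1$.
\end{proof}

\section{Hecke C\texorpdfstring{$^{\ast}$}{*}-Algebras as Compact Quantum Metric Spaces}\label{SecMetric}

This section is devoted to the following theorem.

\begin{theorem}\label{Metric}
Let $(W,S)$ be right-angled or word-hyperbolic. Then there is $0<\theta\leq1$, depending only on $(W,S)$, such that
\begin{equation}\label{GN}
\|x\|\lesssim\|x\|_2^\theta\,L(x)^{1-\theta}
\end{equation}
for all $q\in\cK$ and $x\in\C_q[W]$ with $\tau_q(x)=0$. In particular, $(C^{\ast}_{r,q}(W),L_S^{(q)})$ is a compact quantum metric space.
\end{theorem}

The second assertion follows from the first. Indeed, $\cB^{(q)}$ is totally bounded for $\|\cdot\|_2$ by \eqref{Sobolev}, and \eqref{GN} gives $\|x-y\|\lesssim\|x-y\|_2^\theta$ for $x,y\in\cB^{(q)}$. By taking real and imaginary parts, it suffices to prove \eqref{GN} for self-adjoint $x$.

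\subsection{The Word-Hyperbolic Case}

This case is a quantitative reading of \cite[Sections 2 and 3]{OR05}. Let $y$ be a bounded operator with only finitely many non-zero diagonals $y_k:=\sum_jP_{j+k}yP_j$. For unit vectors $\xi,\eta$, Parseval's identity for $t\mapsto\langle e^{itD}[D,y]e^{-itD}\xi,\eta\rangle$ gives $\sum_kk^2|\langle y_k\xi,\eta\rangle|^2\leq L(y)^2$. Hence
\[
\|y\|\leq(2M+1)\sup_{i,j}\|P_iyP_j\|+\sqrt{2/M}\,L(y)
\]
for every integer $M\geq1$. Choosing $M=\lceil\beta^{-2/3}\rceil$, we obtain for $0<\beta\leq1$ that
\begin{equation}\label{Band}
L(y)\lesssim1\ \text{ and }\ \sup_{i,j}\|P_iyP_j\|\lesssim\beta\quad\Longrightarrow\quad\|y\|\lesssim\beta^{1/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Metric} for word-hyperbolic $W$]
Let $\tau_q(x)=0$ and $L(x)=1$. By \eqref{Sobolev} we have $\|x\|_2\leq1$ and $\sum_n\|\chi_n(x)\|_2\leq M^{1/2}\|x\|_2+M^{-1/2}$ for all integers $M\geq1$. Thus Theorem \ref{Haagerup} gives $\|P_ixP_j\|\lesssim\|x\|_2^{1/2}$, and \eqref{Band} proves \eqref{GN} with $\theta=1/6$.
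\end{proof}

\subsection{Matrices over Right-Angled Iwahori--Hecke Algebras}\label{SubMatrices}

For the rest of this section $(W,S)$ is right-angled. The induction on $\#S$ requires matrix coefficients.

A \emph{graded set} is a finite set $I$ with a function $\deg\colon I\to\R$. The algebra $M_I(\C_q[W])$ acts on $\ell^2(I\times W)$. On this space, $D$ denotes multiplication by $\deg(i)+|\bw|$, and again $L(x):=\|[D,x]\|$. We use the \emph{non-normalized} trace $\Tr(x):=\sum_i\tau_q(x_{ii})$, its norms $\|\cdot\|_2$ and $\|\cdot\|_4$, and the inner product $\langle x,y\rangle:=\Tr(y^{\ast}x)$. We also regard $x$ as the family of its columns $x\delta_{(i,e)}$. In this way any operator on $\ell^2(I\times W)$ can be applied to $x$, and $\|x\|_2$ is the Hilbert space norm of the family.

If $x$ has entries in $\C_q[W_J]$, then $\|x\|$ and $L(x)$ may be computed on $\ell^2(I\times W_J)$. Indeed, the right cosets of $W_J$ split $\ell^2(W)$ into copies of $\ell^2(W_J)$, on each of which $D$ is shifted by a constant.

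\begin{proposition}\label{Matrix}
Let $\kappa:=\frac72(3^{\#S}-1)$. For every graded set $I$ and every self-adjoint $x\in M_I(\C_q[W])$ with $\|x\|=1$,
\[
1\lesssim(1+L(x))^\kappa\,\|x\|_2^2.
\]
\end{proposition}

We will use smooth functional calculus. For self-adjoint $x$ one has $L(e^{itx})\leq|t|L(x)$. By Fourier inversion, for real $f\in C_c^\infty(\R)$ the operator $f(x)$ is a limit of self-adjoint polynomials in $x$ for the norm $\|\cdot\|+L(\cdot)$, and
\begin{equation}\label{Calculus}
L(f(x))\lesssim(\|f'\|_{L^2}+\|f''\|_{L^2})\,L(x).
\end{equation}
The estimates below are proved for matrices over Iwahori--Hecke algebras, and are applied to such limits by continuity.

Fix $s\in S$ and put
\[
S':=S\setminus\{s\},\qquad J:=\Link(s),\qquad V:=W^{S'},\qquad V^\circ:=V\setminus\{e\}.
\]
Thus $V^\circ$ consists of the elements whose only descent is $s$.

\begin{lemma}\label{Words}
The following statements hold.
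\begin{enumerate}
\item Let $\bu,\bv\in V$ and suppose that $\bu\bw$ and $\bw\bv^{-1}$ are reduced. Then $\bu\bw\bv^{-1}$ fails to be reduced if and only if $\bu,\bv\in V^\circ$ and $\bw\in W_J$.
\item If $\bg\in W$ and $i,j\in\N$ satisfy $i+j\leq|\bg|_s$, there is exactly one reduced factorization $\bg=\bu\bw\bv^{-1}$ with $\bu,\bv\in V$, $|\bu|_s=i$ and $|\bv|_s=j$.
\item For $m\geq1$, multiplication is a bijection from the set of $(\bu,\bw)\in V\times V$ with $|\bw|_s=m$ and $\bu\bw$ reduced onto $\{\bu'\in V\mid|\bu'|_s\geq m\}$.
\item $W^J=V^\circ\sqcup V^\circ s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), $t$ is a descent of an element exactly if, in a reduced word, some occurrence of $t$ is followed only by letters from $\Link(t)$.

\emph{About (1)}: A pair of letters $t$ as in (R1) must have one member in $\bu$ and one in $\bv^{-1}$. Then $t$ is a descent of $\bu$ and of $\bv$, so $t=s$ and $\bw\in W_J$. The converse is clear.

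\emph{About (2)}: Cut a reduced word for $\bg$ into three parts with $i$, $|\bg|_s-i-j$ and $j$ letters $s$, and move the $W_{S'}$-components of the outer parts into the middle. This proves existence. Two prefixes of one word that both contain $i$ letters $s$ lie in the same coset in $W/W_{S'}$. An interchange as in (R2) changes the shortest such prefix at most by a right factor from $J$. So the coset depends only on $\bg$ and $i$, and it determines $\bu$. The same argument for $\bg^{-1}$ determines $\bv$.

\emph{About (3)}: A descent of a reduced product $\bu\bw$ is a descent of $\bu$ or of $\bw$, and every descent of $\bw$ is one of $\bu\bw$. Now use (2) with $j=0$.

\emph{About (4)}: Distinct descents commute, so the elements of $W^J$ with descent $s$ form $V^\circ$. Right multiplication by $s$ does not change the descents in $J$, so it maps $V^\circ$ onto the rest of $W^J$.
\end{proof}

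The algebra $\C_q[W]$ is a free right module over $\C_q[W_{S'}]$ and over $\C_q[W_J]$. For $x\in M_I(\C_q[W])$ we obtain row- and column-finite matrices
\[
\pi_0(x):=\big(E_{S'}(T_\bu^{\ast}xT_\bv)\big)_{\bu,\bv\in V},\qquad\pi_1(x):=\big(E_J(T_\bu^{\ast}xT_\bv)\big)_{\bu,\bv\in W^J}.
\]
Both are the operator $x$ itself, written in the length-additive decompositions $W=V\times W_{S'}$ and $W=W^J\times W_J$. In particular, $\pi_0$ and $\pi_1$ are $\ast$-homomorphisms.

For a $V\times V$-matrix $A$, let $\E(A)$ be obtained by applying $E_J$ entrywise and replacing the row and column $e$ by zero. Then $\E$ is a $\|\cdot\|_2$-contractive idempotent and a bimodule map over its range, and $\Tr(BA)=\Tr(B\,\E(A))$ for $B$ in its range and $A$ finitely supported. Define
\[
\mu(x):=\E(\pi_0(x)),\qquad X(x):=\pi_0(x)-\mu(x).
\]
The coefficient of $T_\bh$ in $\pi_0(x)_{\bu,\bv}$ is the entrywise inner product of $x$ with $T_\bu T_\bh T_\bv^{\ast}$. So Lemma \ref{Words}(1) gives
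\begin{equation}\label{Hankel}
X(x)_{\bu,\bv}=\sum_{\bh\in W_{S'}:\ \bu\bh\bv^{-1}\text{ reduced}}x(\bu\bh\bv^{-1})\,T_\bh.
\end{equation}
Hence $X(x)$ is supported on a finite ball $V_0$ in $V$. We regard it as a matrix over $\C_q[W_{S'}]$ indexed by the set $I\times V_0$, graded by $\deg(i)+|\bu|$.

For $\bu,\bv\in V^\circ$ write $E_{J\cup\{s\}}(T_{\bu s}^{\ast}xT_{\bv s})=\alpha+\beta T_s$ with $\alpha,\beta\in M_I(\C_q[W_J])$. Since $T_\bu=T_{\bu s}T_s$ and $T_s$ commutes with $\alpha$ and $\beta$, the entries of $\pi_1(x)$ at $(\bu,\bv)$, $(\bu,\bv s)$, $(\bu s,\bv)$ and $(\bu s,\bv s)$ are $\alpha+p_s\beta$, $\beta$, $\beta$ and $\alpha$. With respect to Lemma \ref{Words}(4), this means that
\begin{equation}\label{Block}
\pi_1(x)=\begin{pmatrix}\mu(x)&Y(x)\\Y(x)&\mu(x)-p_sY(x)\end{pmatrix}
\end{equation}
for a $V^\circ\times V^\circ$-matrix $Y(x)$, which we extend by zero to $V\times V$. The maps $\mu$, $X$ and $Y$ preserve adjoints. Since $\mu(x)$ is the compression of $x$ by a projection commuting with $D$, we have
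\begin{equation}\label{Norms}
\|\mu(x)\|,\|Y(x)\|\leq\|x\|,\qquad\|X(x)\|\leq2\|x\|,\qquad L(X(x))\leq2L(x).
\end{equation}
Finally, let $\ell_s$ be the linear map $T_\bw\mapsto|\bw|_sT_\bw$, applied entrywise to matrices.

\begin{lemma}\label{Algebra}
For $x,y\in M_I(\C_q[W])$ the matrix $Y(x)$ is finitely supported, and
\begin{align}
X(xy)&=\mu(x)X(y)+X(x)\mu(y)+X(x)X(y)-Y(x)Y(y),\label{ProdX}\\
Y(xy)&=\mu(x)Y(y)+Y(x)\mu(y)-p_sY(x)Y(y),\label{ProdY}\\
Y(x)Y(y)&=\E(X(x)X(y)),\label{Cond}\\
\|Y(x)\|_2^2&=\langle\ell_s(x),x\rangle,\label{Energy}\\
\Tr(x^3)&=\Tr(X(x)^3)+p_s\Tr(Y(x)^3).\label{Cubic}
\end{align}
\end{lemma}

\begin{proof}
Multiplying the matrices \eqref{Block} gives \eqref{ProdY} and $\mu(xy)=\mu(x)\mu(y)+Y(x)Y(y)$. The latter implies \eqref{ProdX}, because $\pi_0=\mu+X$ is multiplicative. Applying $\E$ to \eqref{ProdX} and using $\E\circ X=0$ gives \eqref{Cond}. In particular $Y(x)^{\ast}Y(x)$ and $Y(x)Y(x)^{\ast}$ are finitely supported, and hence so is $Y(x)$.

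Only the entry $(e,e)$ contributes to the trace of $X(x)$, so $\Tr(X(x))=\Tr(x)$. Taking the trace in \eqref{ProdX} therefore yields
\begin{equation}\label{Quadratic}
\Tr(xy)=\Tr(X(x)X(y))-\Tr(Y(x)Y(y)).
\end{equation}
By Lemma \ref{Words}(2), the coefficient $x(\bg)$ occurs exactly $|\bg|_s+1$ times in \eqref{Hankel}. Together with \eqref{Quadratic} this proves \eqref{Energy}. Abbreviating $X=X(x)$, $Y=Y(x)$ and $\mu=\mu(x)$, we also obtain
\begin{align*}
\Tr(x^3)&=\Tr(X(x^2)X)-\Tr(Y(x^2)Y)\\
&=\Tr(X^3)+p_s\Tr(Y^3)+2\Tr(\mu(X^2-Y^2))-\Tr(Y^2X).
\end{align*}
The last two terms vanish, since $\E(X^2-Y^2)=0$ and $\E(X)=0$.
\end{proof}

\subsection{Three Trace Estimates}

Define
\[
\partial_s(x):=\frac{i}{\sqrt2}\left[\begin{pmatrix}1&0\\0&0\end{pmatrix},\pi_1(x)\right]=\frac{i}{\sqrt2}\begin{pmatrix}0&Y(x)\\-Y(x)&0\end{pmatrix}.
\]
This is a $\ast$-preserving derivation, where $M_I(\C_q[W])$ acts through $\pi_1$, which we suppress. Polarizing \eqref{Energy} gives $\langle\partial_s(x),\partial_s(y)\rangle=\langle\ell_s(x),y\rangle$. The same construction is available for every generator. The word length is thus a sum of squares of derivations, as in the theory of Dirichlet forms \cite{CS03}; compare the gradient bimodules in \cite{BCW24}. This allows us to bound a single $\partial_s$ by the commutator with the full operator $D$.

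\begin{lemma}\label{Positivity}
For self-adjoint $a,z\in M_I(\C_q[W])$ we have
\begin{equation}\label{Cross}
\|a\,\partial_s(z)\,a\|_2^2\leq\|[D,z]a^2\|_2\,\|za^2\|_2.
\end{equation}
In particular, if $a$ has entries in $\C_q[W_{S'}]$, if $\ell_s(z)=mz$, and if $Q$ denotes the projection onto $\ell^2(I\times W_{S'})$, then
\begin{equation}\label{Gain}
m\,\|aza\|_2^2\leq\|[D,z]Q\|\,\|a^2\|_2\,\|za^2\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $b:=a^2$. For $t\in S$ write $b':=\partial_t(b)$ and $z':=\partial_t(z)$; both are self-adjoint. Then
\begin{align*}
\langle\ell_t(zb)-z\ell_t(b),bz\rangle&=\Tr\big(\partial_t(zb)^2\big)-\Tr\big(\partial_t(zbz)\,b'\big)\\
&=\Tr(z'bz'b)+\Tr(z'bzb')-\Tr(zbz'b').
\end{align*}
The last two traces are complex conjugates of each other, so the real part of this expression is $\|az'a\|_2^2$. If $G$ is the diagonal matrix of the grading, then
\[
[D,z]b=[G,z]b+\sum_{t\in S}\big(\ell_t(zb)-z\ell_t(b)\big).
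\]
The number $\langle[G,z]b,bz\rangle=\Tr(bzb\,[G,z])$ is purely imaginary. We conclude that
\[
\operatorname{Re}\langle[D,z]b,bz\rangle=\sum_{t\in S}\|a\,\partial_t(z)\,a\|_2^2,
\]
and \eqref{Cross} follows from the Cauchy--Schwarz inequality.

Under the additional assumptions, $\partial_s(a)=0$ by \eqref{Energy}, and $\ell_s(aza)=m\,aza$. So the left-hand side of \eqref{Cross} equals $\|\partial_s(aza)\|_2^2=m\|aza\|_2^2$. As the columns of $a^2$ lie in the range of $Q$, this proves \eqref{Gain}.
\end{proof}

In the next two lemmas, $y\in M_I(\C_q[W])$ is self-adjoint with $\|y\|\leq1$, and we abbreviate
\[
\lambda:=1+L(y),\qquad X:=X(y),\qquad Y:=Y(y),\qquad\mu:=\mu(y).
\]
The matrix $X$ repeats each coefficient $y(\bg)$ once for every way of cutting $\bg$. We show that different cuts contribute almost orthogonally to the large part of the spectrum of $X$.

\begin{lemma}\label{Weak}
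The function $\nu(\sigma):=\Tr(1_{(\sigma,\infty)}(|X|))$ satisfies $\sigma^3\nu(\sigma)\lesssim\lambda\|y\|_2^2$ for all $\sigma>0$. Consequently, $\|X\|_4^4\lesssim\lambda\|y\|_2^2\|X\|$.
\end{lemma}

\begin{proof}
Fix an even $f\in C_c^\infty(\R)$ with $0\leq f\leq1$, which equals $1$ on $[1,2]$ and vanishes on $[0,\frac12]\cup[4,\infty)$. Let $0<\sigma\leq2$, and put $a:=f(X/\sigma)$ and $\nu_0:=\nu(\sigma/2)$. By \eqref{Calculus} and \eqref{Norms},
\begin{equation}\label{Bump}
\begin{gathered}
\|a\|_2^2\leq\nu_0,\qquad\|Xa\|\leq4\sigma,\qquad\|Xa\|_2^2\leq16\sigma^2\nu_0,\\
L(a)\lesssim\lambda/\sigma,\qquad L(Xa)\lesssim\lambda.
\end{gathered}
\end{equation}
For $m\geq1$ define a self-adjoint matrix $Z_m\in M_{I\times V_0}(\C_q[W])$ by
\[
(Z_m)_{\bu,\bv}:=\sum_{\bw:\ |\bw|_s=m,\ \bu\bw\bv^{-1}\text{ reduced}}y(\bu\bw\bv^{-1})\,T_\bw.
\]
Let $U_m\colon\ell^2(I\times V_0\times W_{S'})\to\ell^2(I\times V_0\times W)$ send $\delta_{(i,\bu\bw,\bh)}$ to $\delta_{(i,\bu,\bw\bh)}$ for $(\bu,\bw)$ as in Lemma \ref{Words}(3), and all other basis vectors to zero. This is a partial isometry intertwining the operators $D$. Comparing with \eqref{Hankel}, we see that
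\begin{equation}\label{Shift}
Z_m=U_mX\qquad\text{on }\ell^2(I\times V_0\times W_{S'}).
\end{equation}

\smallskip

\emph{Claim 1.} $\Tr(X^2a^4)^2\leq\|y\|_2^2\big(\|Xa^4\|_2^2+2\sum_{m\geq1}\|a^2Z_ma^2\|_2^2\big)$.

\emph{Proof of Claim 1:} Extend all matrices by zero outside $V_0$, and write $A(\bu,\bw,\bv)\in M_I(\C)$ for the coefficient of $T_\bw$ in $A_{\bu,\bv}$. For $\bg\in W$ and $0\leq k\leq|\bg|_s$, let $\bg=\bu\bh\bv^{-1}$ be the reduced factorization with $\bu,\bv\in V$, $\bh\in W_{S'}$ and $|\bu|_s=k$, and set $\zeta_k(\bg):=(Xa^4)(\bu,\bh,\bv)$. By \eqref{Hankel},
\[
\Tr(X^2a^4)=\sum_\bg\Big\langle\sum_k\zeta_k(\bg),\,y(\bg)\Big\rangle,\qquad\sum_{\bg,k}\|\zeta_k(\bg)\|_2^2\leq\|Xa^4\|_2^2.
\]
By the Cauchy--Schwarz inequality it remains to show that, for $m\geq1$,
\begin{equation}\label{Correlation}
\sum_{\bg}\ \sum_{0\leq k\leq|\bg|_s-m}\langle\zeta_{k+m}(\bg),\zeta_k(\bg)\rangle=\langle Z_ma^4,a^4Z_m\rangle=\|a^2Z_ma^2\|_2^2.
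\end{equation}
By \eqref{Shift} we have $Z_ma^4=U_m(Xa^4)$. So $(Z_ma^4)(\bu,\bw,\bv)$ vanishes unless $|\bw|_s=m$ and $\bu\bw$ is reduced. Taking adjoints, $(a^4Z_m)(\bu,\bw,\bv)$ vanishes unless $\bw\bv^{-1}$ is reduced. If all these conditions hold, then $\bg=\bu\bw\bv^{-1}$ is reduced by Lemma \ref{Words}(1). With $k:=|\bu|_s$, the first coefficient is then $\zeta_{k+m}(\bg)$. The second is $\zeta_{|\bv|_s+m}(\bg^{-1})^{\ast}=\zeta_k(\bg)$, because $Xa^4$ is self-adjoint. By Lemma \ref{Words}(2), these triples correspond bijectively to the pairs $(\bg,k)$ in \eqref{Correlation}. This proves the claim.

\smallskip

\emph{Claim 2.} $\|a^2Z_ma^2\|_2^2\lesssim\sigma^2\nu_0\min\{1,(\lambda/(\sigma m))^{3/2}\}$.

\emph{Proof of Claim 2:} By \eqref{Shift}, $\|Z_ma\|_2\leq\|Xa\|_2\leq4\sigma\nu_0^{1/2}$, which gives the first bound. Also $\|[D,Z_m]Q\|\leq L(X)\leq2\lambda$. So \eqref{Gain}, for the graded set $I\times V_0$ and $z=Z_m$, yields
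\[
m\|aZ_ma\|_2^2\lesssim\lambda\sigma\nu_0.
\]
We apply \eqref{Gain} once more, now to $z=aZ_ma$. On the range of $Q$ this operator equals $aU_m(Xa)$, so $\|[D,z]Q\|\leq L(a)\|Xa\|+L(Xa)\lesssim\lambda$ by \eqref{Bump}. Hence
\[
m\|a^2Z_ma^2\|_2^2\lesssim\lambda\nu_0^{1/2}\|aZ_ma\|_2\lesssim\lambda\nu_0(\lambda\sigma/m)^{1/2},
\]
which is the second bound.

\smallskip

We have $\Tr(X^2a^4)\geq\sigma^2(\nu(\sigma)-\nu(2\sigma))$. Since $\lambda/\sigma\geq\frac12$, summing over $m$ in the two claims gives
\[
\sigma^4\big(\nu(\sigma)-\nu(2\sigma)\big)^2\lesssim\lambda\|y\|_2^2\,\sigma\,\nu(\sigma/2).
\]
The number $\Theta:=\sup_{\sigma>0}\sigma^3\nu(\sigma)$ is finite, as $\nu\leq\#(I\times V_0)$ and $\nu(\sigma)=0$ for $\sigma\geq2$. The last inequality shows that $\sigma^3\nu(\sigma)\leq\Theta/8+C(\lambda\|y\|_2^2\Theta)^{1/2}$ for all $\sigma$, whence $\Theta\lesssim\lambda\|y\|_2^2$. Finally, $\|X\|_4^4=4\int_0^{\|X\|}\sigma^3\nu(\sigma)\,d\sigma\leq4\Theta\|X\|$.
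\end{proof}

In the other direction, $X$ controls a moment of $y$.

\begin{lemma}\label{Sixth}
We have $\Tr(y^6)\lesssim\lambda\|y\|_2^2\,\|X\|^{1/2}$.
\end{lemma}

\begin{proof}
Put $\omega:=\lambda^{1/2}\|y\|_2$. By \eqref{Cond} and Lemma \ref{Weak},
\begin{equation}\label{Fourth}
\|Y\|_4^2\leq\|X\|_4^2\lesssim\omega\|X\|^{1/2}\lesssim\omega.
\end{equation}
Inequality \eqref{Cross} with $a=z=y$ gives $\|y\,\partial_s(y)\,y\|_2\leq\omega$. By \eqref{Block}, the upper right corner of $y\,\partial_s(y)\,y$ is $\frac{i}{\sqrt2}(\mu Y\mu-p_s\mu Y^2-Y^3)$. Using \eqref{Norms} and \eqref{Fourth}, we deduce that $\|\mu Y\mu\|_2\lesssim\omega$. Next, by \eqref{ProdX} and \eqref{ProdY},
\begin{align*}
X(y^2)\mu-X\mu^2&=\mu X\mu+(X^2-Y^2)\mu,\\
Y(y^2)\mu-Y\mu^2&=\mu Y\mu-p_sY^2\mu.
\end{align*}
The two left-hand sides have the same $2$-norm, as one sees by expanding the squares and using \eqref{Cond}. Hence also $\|\mu X\mu\|_2\lesssim\omega$.

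Now apply \eqref{Cubic} to $y^2$:
\[
\Tr(y^6)=\Tr\big((\mu X+X\mu+X^2-Y^2)^3\big)+p_s\Tr\big((\mu Y+Y\mu-p_sY^2)^3\big).
\]
Expand the cubes. By H\"older's inequality and \eqref{Norms}, a term with at least four factors from $\{X,Y\}$ is $\lesssim\|X\|_4^4$ in absolute value. Every other term has the form $\Tr(X\mu^iX\mu^jX\mu^k)$ or $p_s\Tr(Y\mu^iY\mu^jY\mu^k)$ with $i+j+k=3$ and $i,j,k\leq2$. Two of the three exponents are non-zero, so after a cyclic permutation the term contains $\mu X\mu$ or $\mu Y\mu$. Its absolute value is therefore $\lesssim\omega\|X\|_4^2$. By \eqref{Fourth}, both kinds of terms are $\lesssim\omega^2\|X\|^{1/2}$.
\end{proof}

\subsection{The Right-Angled Case}

We can now carry out the induction.

\begin{proof}[Proof of Proposition \ref{Matrix}]
If $S=\emptyset$, then $\|x\|_2\geq\|x\|$, since the trace is not normalized. Otherwise fix $s\in S$, and assume the statement for $S'$, with exponent $\kappa'$. Note that $\kappa=3\kappa'+7$.

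Let $y$, $\lambda$ and $X$ be as in the previous subsection, and suppose that $\sigma:=\|X\|>0$. With $f$ as in the proof of Lemma \ref{Weak}, the element $a:=f(X/\sigma)$ satisfies
\[
\|a\|=1,\qquad1+L(a)\lesssim\lambda/\sigma,\qquad\|a\|_2^2\leq\nu(\sigma/2)\lesssim\lambda\|y\|_2^2\,\sigma^{-3}.
\]
The induction hypothesis, applied to $a$, gives $\|X\|^{3+\kappa'}\lesssim\lambda^{1+\kappa'}\|y\|_2^2$. This also holds if $X=0$. Inserting it into Lemma \ref{Sixth}, we obtain with $\varepsilon:=(6+2\kappa')^{-1}$ that
\begin{equation}\label{Superlinear}
\Tr(y^6)\lesssim\|y\|_2^2\,\big((1+L(y))^\kappa\|y\|_2^2\big)^\varepsilon
\end{equation}
for every self-adjoint $y$ with $\|y\|\leq1$.

Now let $x$ be self-adjoint with $\|x\|=1$. For $k\in\N$ put
\[
c_k:=\tfrac34-2^{-k-2},\qquad t_k:=\Tr\big(1_{(c_k,\infty)}(|x|)\big),\qquad\beta_k:=\big(4^k(1+L(x))\big)^\kappa t_k.
\]
Choose even functions $f_k\in C_c^\infty(\R)$ with $0\leq f_k\leq1$, $f_k=0$ on $[0,c_k]$, $f_k=1$ on $[c_{k+1},1]$, and $\|f_k'\|_{L^2}+\|f_k''\|_{L^2}\lesssim4^k$. For $y=f_k(x)$ we have $t_{k+1}\leq\Tr(y^6)$, $\|y\|_2^2\leq t_k$ and $L(y)\lesssim4^kL(x)$. Thus \eqref{Superlinear} gives
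\[
\beta_{k+1}\leq C\beta_k^{1+\varepsilon},
\]
where $C$ depends only on $(W,S)$ and $\cK$. If $C\beta_0^\varepsilon\leq1$, then $\beta_k\leq\beta_0$ for all $k$, and so $t_k\to0$. Since the trace is faithful, this would force $\|x\|\leq\frac34$. Therefore
\[
C^{-1/\varepsilon}<\beta_0\leq4(1+L(x))^\kappa\|x\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Metric} for right-angled $(W,S)$]
Let $x\neq0$ be self-adjoint with $\tau_q(x)=0$, and put $\theta:=2/(2+\kappa)$. Proposition \ref{Matrix}, for a one-point set $I$ and the element $x/\|x\|$, gives
\[
\|x\|^{2+\kappa}\lesssim(\|x\|+L(x))^\kappa\|x\|_2^2.
\]
If $L(x)\geq\|x\|$, this is \eqref{GN}. Otherwise it gives $\|x\|\lesssim\|x\|_2$, and \eqref{GN} follows from $\|x\|_2\leq L(x)$.
\end{proof}

\section{H\"older Continuity in the Quantum Gromov--Hausdorff Propinquity}\label{SecCont}

In view of \eqref{Bridge}, Theorem \ref{Cthm} is a consequence of the following statement.

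\begin{theorem}\label{Continuity}
Let $(W,S)$ be right-angled or word-hyperbolic. There is $\gamma>0$, depending only on $(W,S)$, such that the following statements hold.
\begin{enumerate}
\item If $(W,S)$ is right-angled, then $\Haus(\cB^{(q)},\cB^{(q')})\lesssim\|q-q'\|^\gamma$ for all $q,q'\in\cK$.
\item If $W$ is word-hyperbolic, then $\Haus(\cB^{(q)},\cB^{(1)})\lesssim\|q-1\|^\gamma$ for all $q\in\cK$. Moreover, $q\mapsto\cB^{(q)}$ is continuous for the Hausdorff distance at every point of a dense $G_\delta$-subset of $\Par$.
\end{enumerate}
\end{theorem}

\subsection{Radial Multipliers}

For $0<r<1$ define $m_r\colon\C_q[W]\to\C_q[W]$ by $m_r(T_\bw):=r^{|\bw|}T_\bw$. On every Coxeter group the function $\bw\mapsto r^{|\bw|}$ is positive definite \cite{BJS88}. Hence the Schur multiplier $\Phi_r$ with symbol $r^{|\bu\bv^{-1}|}$ is a contraction on $\cB(\ell^2(W))$. It commutes with $[D,\cdot\,]$, and it restricts to $m_r$ on $\C_1[W]$. Thus $L\circ m_r\leq L$ at $q=1$, as observed in \cite{KP25}.

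For $q\neq1$ the map $\Phi_r$ does not preserve $\C_q[W]$, which is the obstruction identified in \cite{KP25}. In the right-angled case $m_r$ is still known to be completely positive \cite{Caspers20}. To control the seminorm, we construct a dilation of $m_r$ that respects the Dirac operator.

\begin{proposition}\label{Contractive}
If $(W,S)$ is right-angled, then $L(m_r(x))\leq L(x)$ for all $q$, all $0<r<1$ and all $x\in\C_q[W]$.
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the right-angled Coxeter group on $S\times\{0,1,2\}$ in which $(s,i)$ and $(t,j)$ commute if and only if $s$ and $t$ do. Identify $W$ with the special subgroup on $S\times\{1\}$. Give $(s,1)$ and $(s,2)$ the parameter $q_s$, and give $(s,0)$ the parameter $r^{-1}-1$. Let $\widetilde{\mathcal H}$ be the resulting Iwahori--Hecke algebra. Let $\widetilde D$ be the operator on $\ell^2(\widetilde W)$ that counts the letters from $S\times\{1,2\}$; we call this count the degree.

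The elements $T_{(s,0)},T_{(s,1)},T_{(s,2)}$ generate a commutative subalgebra $A_s$, and $e_s:=r(1+(r^{-1}-1)^{1/2}T_{(s,0)})$ is a projection in it. Let $\alpha_s$ be the $\ast$-automorphism of $A_s$ that is the identity on $e_sA_s$ and exchanges $T_{(s,1)}$ and $T_{(s,2)}$ on $(1-e_s)A_s$. It fixes $T_{(s,0)}$ and $T_{(s,1)}T_{(s,2)}$, and
\[
\alpha_s(T_{(s,1)})=e_sT_{(s,1)}+(1-e_s)T_{(s,2)},
\]
with a symmetric formula for $T_{(s,2)}$. So $\alpha_s$ preserves the trace and the degree. As $\widetilde{\mathcal H}$ is the universal algebra generated by the $A_s$, subject to $[A_s,A_t]=0$ for $m_{s,t}=2$, the $\alpha_s$ extend to a $\ast$-automorphism $\alpha$ of $\widetilde{\mathcal H}$.

Let $s_1\cdots s_n$ be a reduced word in $W$, and let $\bg_k\neq e$ lie in the subgroup generated by $\{s_k\}\times\{0,1,2\}$. By (R1), the product $\bg_1\cdots\bg_n$ is reduced. Every element of $\widetilde W$ is of this form, as one sees by taking $n$ minimal. Hence $\widetilde{\mathcal H}$ is spanned by $1$ and by the products $a_1\cdots a_n$ along reduced words, where $a_k\in A_{s_k}$ is homogeneous and has trace zero. Such a product has trace zero, and its degree is the sum of the degrees of its factors. It follows that $\alpha$ preserves the trace and the degree, so it is implemented by a unitary on $\ell^2(\widetilde W)$ commuting with $\widetilde D$. For $x\in\C_q[W]$ this gives
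\[
\|[\widetilde D,\alpha(x)]\|=\|[\widetilde D,x]\|=L(x),
\]
where the second equality comes from the decomposition into right cosets of $W$, as in Subsection \ref{SubMatrices}. When $\alpha(T_\bw)$ is expanded in the standard basis, the only term belonging to $W$ is $r^{|\bw|}T_\bw$. So the compression of $[\widetilde D,\alpha(x)]$ to $\ell^2(W)$ is $[D,m_r(x)]$.
\end{proof}

\subsection{Changing the Parameter}

From now on $(W,S)$ is right-angled or word-hyperbolic. By Theorem \ref{Metric}, the sets $\cB^{(q)}$, $q\in\cK$, are uniformly bounded. It therefore suffices to compare parameters at distance less than one.

\begin{lemma}\label{Markov}
There is $k\in\N$, depending only on $(W,S)$, such that
\[
\|x-x^{(q')}\|+L(x-x^{(q')})\lesssim n^k\,\|q-q'\|\,\|x\|_2
\]
for all $q,q'\in\cK$, $n\geq1$ and $x\in\chi_n(\C_q[W])$.
\end{lemma}

\begin{proof}
If $P_iyP_j=0$ whenever $|i-j|>n$, then Bernstein's inequality for the trigonometric polynomial $t\mapsto e^{itD}ye^{-itD}$ gives $L(y)\leq n\|y\|$.

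The map $q\mapsto p=(p_s)_s$ is a diffeomorphism from $\Par$ onto a linear subspace of $\R^S$. Choose a closed ball in this subspace that contains the $1$-neighborhood of the image of $\cK$, and apply Theorem \ref{Metric} to the corresponding compact set of parameters $q''$. Together with Bernstein's inequality, it gives $\|x^{(q'')}\|\lesssim n^{1/\theta}\|x\|_2$ on this set. As a function of $p''$, the operator $x^{(q'')}$ is a polynomial of degree at most $n$. The points $p$ and $p'$ lie on a segment of length at least one inside the ball. By Markov's inequality, the derivative along this segment is at most $2n^2$ times the supremum. Hence $\|x-x^{(q')}\|\lesssim n^{2+1/\theta}\|q-q'\|\|x\|_2$, and Bernstein's inequality bounds the second term.
\end{proof}

\begin{lemma}\label{OneSided}
Suppose that $q\in\cK$ satisfies $L\circ m_r\leq L$ on $\C_q[W]$ for all $0<r<1$. Then
\[
\sup_{x\in\cB^{(q)}}\dist(x,\cB^{(q')})\lesssim\|q-q'\|^{\theta/(k+2)}\qquad\text{for all }q'\in\cK.
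\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=\|q-q'\|^{1/(k+2)}$, which we may assume to lie in $(0,1)$, and $r:=1-\varepsilon$. Let $x\in\cB^{(q)}$ and $y:=m_r(x)\in\cB^{(q)}$. Since $1-r^n\leq n\varepsilon$, \eqref{Sobolev} gives $\|x-y\|_2\leq\varepsilon$. So $\|x-y\|\lesssim\varepsilon^\theta$ by \eqref{GN}. By Lemma \ref{Markov},
\[
\|y-y^{(q')}\|+L(y-y^{(q')})\lesssim\|q-q'\|\sum_{n\geq1}n^kr^n\lesssim\|q-q'\|\,\varepsilon^{-k-1}=\varepsilon.
\]
Thus $(1+C\varepsilon)^{-1}y^{(q')}\in\cB^{(q')}$ for a suitable constant $C$, and this element has distance $\lesssim\varepsilon^\theta$ from $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Continuity}]
\emph{About (1)}: By Proposition \ref{Contractive}, Lemma \ref{OneSided} applies both to $(q,q')$ and to $(q',q)$.

\emph{About (2)}: Lemma \ref{OneSided} applies at the parameter $1$, and bounds the distance from points of $\cB^{(1)}$ to $\cB^{(q)}$. For the other direction we follow the Schur multiplier argument of \cite{KP25}. Put $\varepsilon:=\|q-1\|^{1/3}\in(0,1)$ and $r:=1-\varepsilon$. Let $x\in\cB^{(q)}$ and set
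\[
y:=m_r(x^{(1)}),\qquad z:=\Phi_r(x-x^{(1)})=\Phi_r(x)-y.
\]
We have $|\bu\bv^{-1}|\geq\big||\bu|-|\bv|\big|$, and $\sum_n\|\chi_n(x)\|_2\lesssim1$ by \eqref{Sobolev}. So Proposition \ref{Absolute} gives
\[
\|P_izP_j\|\leq r^{|i-j|}\|x-x^{(1)}\|_{i,j}\lesssim\varepsilon^3r^{|i-j|}.
\]
Summing over the diagonals, $L(z)\lesssim\varepsilon^3\sum_{n\geq1}nr^n\leq\varepsilon$, and hence $L(y)\leq1+C\varepsilon$. By Proposition \ref{Absolute} and \eqref{Sobolev} again,
\[
\|P_i(x-y)P_j\|\lesssim\varepsilon^3+\sum_{n\geq1}(1-r^n)\|\chi_n(x)\|_2\leq\varepsilon^3+\Big(\sum_{n\geq1}\min\{\varepsilon,n^{-1}\}^2\Big)^{1/2}\lesssim\varepsilon^{1/2}.
\]
Now \eqref{Band} yields $\|x-y\|\lesssim\varepsilon^{1/6}$. So $(1+C\varepsilon)^{-1}y\in\cB^{(1)}$ has distance $\lesssim\|q-1\|^{1/18}$ from $x$.

For the last assertion, let $\cB_n^{(q)}$ consist of the elements of $\cB^{(q)}$ supported on words of length at most $n$. Their coefficient functions form the unit ball of a norm on a fixed finite-dimensional real space, and this norm depends continuously on $q$. As each $T_\bw^{(q)}$ is norm continuous in $q$, the map $q\mapsto\cB_n^{(q)}$ is continuous on $\Par$ for the Hausdorff distance. By total boundedness, these maps converge pointwise to $q\mapsto\overline{\cB^{(q)}}$. By Baire's theorem, a pointwise limit of continuous maps from $\Par$ to a metric space is continuous at every point of a dense $G_\delta$-set.
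\end{proof}

\section{Final Remarks}\label{SecFinal}

Theorem \ref{A} covers all finite rank Coxeter systems, whereas Theorems \ref{B} and \ref{Cthm} do not. We indicate where our methods stop.

\subsection{Compact Quantum Metric Structures}

The proof of Proposition \ref{Matrix} uses two features of right-angled systems: the tree-like factorizations of Lemma \ref{Words}, and the description of the word length as a sum of squares of derivations. We have no substitute for either when $q\neq1$ and some exponents $m_{s,t}$ are finite and larger than $2$. In particular, we do not treat irreducible affine systems of rank at least three.

\begin{question}
Does \eqref{GN} hold for every finite rank Coxeter system?
\end{question}

\subsection{Dependence on the Parameter}

Our exponents are not optimized. In the right-angled case the proof gives $\theta=4/(7\cdot3^{\#S}-3)$, and we do not know whether $\gamma=1$ is possible. For word-hyperbolic systems that are not right-angled, Lemma \ref{OneSided} shows that an analogue of Proposition \ref{Contractive} would give continuity everywhere, but our dilation is specific to graph products.

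\begin{question}
If $W$ is word-hyperbolic, is $q\mapsto(C^{\ast}_{r,q}(W),L_S^{(q)})$ continuous at every parameter? If $(W,S)$ is right-angled, is this map locally Lipschitz?
\end{question}

\begin{thebibliography}{99}

\bibitem{Austad26} A. Austad, \emph{Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups}, arXiv preprint arXiv:2608.28303 (2026).

\bibitem{AK26} A. Austad, D. Kyed, \emph{Cartesian products of groups as quantum metric spaces}, arXiv preprint arXiv:2611.18178 (2026).

\bibitem{BCW24} M. Borst, M. Caspers, M. Wasilewski, \emph{Bimodule coefficients, Riesz transforms on Coxeter groups and strong solidity}, Groups Geom. Dyn. 18 (2024), no. 2, 501--549.

\bibitem{BJS88} M. Bo\.{z}ejko, T. Januszkiewicz, R. Spatzier, \emph{Infinite Coxeter groups do not have Kazhdan's property}, J. Operator Theory 19 (1988), no. 1, 63--67.

\bibitem{Caspers20} M. Caspers, \emph{Absence of Cartan subalgebras for right-angled Hecke von Neumann algebras}, Anal. PDE 13 (2020), no. 1, 1--28.

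\bibitem{CKL21} M. Caspers, M. Klisse, N. S. Larsen, \emph{Graph product Khintchine inequalities and Hecke C$^{\ast}$-algebras: Haagerup inequalities, (non)simplicity, nuclearity and exactness}, J. Funct. Anal. 280 (2021), no. 1, Paper No. 108795.

\bibitem{CH25} X. Chen, H. Hu, \emph{Boundedness of Lusztig's $\mathbf{a}$-function for Coxeter groups of finite rank}, arXiv preprint arXiv:2503.06432 (2025).

\bibitem{CR17} M. Christ, M. A. Rieffel, \emph{Nilpotent group C$^{\ast}$-algebras as compact quantum metric spaces}, Canad. Math. Bull. 60 (2017), no. 1, 77--94.

\bibitem{CS03} F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), no. 1, 78--120.

\bibitem{Connes89} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), no. 2, 207--220.

\bibitem{Davis08} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monogr. Ser., 32, Princeton University Press, Princeton, NJ, 2008.

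\bibitem{DeGiorgi57} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{Dymara06} J. Dymara, \emph{Thin buildings}, Geom. Topol. 10 (2006), 667--694.

\bibitem{IM65} N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Inst. Hautes \'Etudes Sci. Publ. Math. 25 (1965), 5--48.

\bibitem{JV84} P. Julg, A. Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree}, J. Funct. Anal. 58 (1984), no. 2, 194--215.

\bibitem{Klisse26} M. Klisse, \emph{Word-length spectral triples of $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_d$ are not metric}, arXiv preprint arXiv:2608.12080 (2026).

\bibitem{KP25} M. Klisse, H. Perovi\'c, \emph{Quantum metric structures on Iwahori--Hecke algebras}, arXiv preprint arXiv:2508.07857 (2025).

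\bibitem{Latremoliere16} F. Latr\'emoli\`ere, \emph{The quantum Gromov--Hausdorff propinquity}, Trans. Amer. Math. Soc. 368 (2016), no. 1, 365--411.

\bibitem{Moeller22} P. M\"oller, \emph{A note on almost negative matrices and Gromov-hyperbolic Coxeter groups}, arXiv preprint arXiv:2205.07791 (2022).

\bibitem{Moussong88} G. Moussong, \emph{Hyperbolic Coxeter groups}, Ph.D. thesis, The Ohio State University, 1988.

\bibitem{Opdam04} E. M. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu 3 (2004), no. 4, 531--648.

\bibitem{OR05} N. Ozawa, M. A. Rieffel, \emph{Hyperbolic group C$^{\ast}$-algebras and free-product C$^{\ast}$-algebras as compact quantum metric spaces}, Canad. J. Math. 57 (2005), no. 5, 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998), 215--229.

\bibitem{Rieffel04} M. A. Rieffel, \emph{Gromov--Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. 168 (2004), no. 796, 1--65.

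\bibitem{Speyer09} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009), no. 4, 1295--1302.

\end{thebibliography}

\end{document}
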